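\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\Fix{\mathrm{Fix}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\hF{\widehat F}
\def\eps{\varepsilon}

\begin{document}

\title{Almost all orbits of discretized rotation are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda\in(-2,2)$. Akiyama and Peth\H o showed that the discretized rotation
$$
(x,y)\mapsto (y,-\lfloor x+\lambda y\rfloor)
$$
of $\Z^2$ has infinitely many periodic orbits. We prove, for every $\lambda$, that
among the orbits meeting a ball of radius $R$ the proportion of periodic ones tends
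to $1$ as $R\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A simulation in fixed point arithmetic replaces the phase space of a dynamical system
by a lattice, and one would like to know how much of the original behaviour survives
the rounding. Even for a rotation of the plane it is not known whether the orbits stay
bounded. The standard form of this question came up both in the study of round-off
errors \cite{V94,V06} and in that of shift radix systems \cite{ABPT,ABPS06}.

\begin{conj}
\label{Conj}
Let $-2<\lambda<2$. Every integer sequence $(a_n)$ which satisfies
$$
0\le a_{n+2}+\lambda a_{n+1}+a_n<1
$$
for all $n$ is periodic.
\end{conj}

The pairs $(a_n,a_{n+1})$ form an orbit of the map
$F(x,y)=(y,-\lfloor x+\lambda y\rfloor)$ of $\Z^2$. Write $\lambda=-2\cos\theta$ with
$0<\theta<\pi$. Without the rounding, $F$ would be conjugate to the rotation by
$\theta$ and would preserve the ellipses
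$$
x^2+\lambda xy+y^2\le R^2\sin^2\theta .
$$
We denote by $B(R)$ the set of lattice points in this ellipse and call it the ball of
radius $R$. The map $F$ is a bijection, so an orbit is either periodic or unbounded.
It is also reversible: $\phi F\phi=F^{-1}$ for $\phi(x,y)=(y,x)$. An orbit is
\emph{symmetric} if $\phi$ maps it to itself.

Conjecture \ref{Conj} is trivial for $\lambda=0,\pm1$. It is known for the eight
quadratic values $(\pm1\pm\sqrt5)/2,\pm\sqrt2,\pm\sqrt3$, by renormalization of a
piecewise isometry \cite{LHV,KLV,ABPS06,ABPS08}, and is open
otherwise.\footnote{A proof is claimed in \cite{Clark}, but the later papers
\cite{ABPS08,AP,RV} treat the conjecture as open. We do not use that claim.}
For rational $\theta/\pi$ the dynamics embeds in a torus, which was used in \cite{LV}
to compute densities of periodic orbits in a cubic case. For rational $\lambda$ with
prime power denominator it embeds in the $p$-adic integers \cite{BV}, and the
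accumulated error obeys a central limit theorem \cite{VV}. The limit $\lambda\to0$ is
studied in \cite{RV}. To our knowledge, the best result valid for all $\lambda$ is that
of Akiyama and Peth\H o \cite{AP}: there are infinitely many periodic orbits, and in
fact at least $cR$ of them in $B(R)$, for some $c>0$ and large $R$. The number of
unbounded orbits which their argument allows is also of order $R$, so it does not
decide which kind of orbit prevails.

Let $N(R)$ be the number of periodic orbits contained in $B(R)$, let $N_s(R)$ be the
number of symmetric ones among them, and let $U(R)$ be the number of unbounded orbits
which meet $B(R)$. Our main result is

\begin{thm}
\label{Main}
For every $\lambda\in(-2,2)$ we have $U(R)/N(R)\to0$ as $R\to\infty$. Thus, among the
orbits which meet $B(R)$, the proportion of periodic ones tends to $1$.
\end{thm}

The reason depends on the angle. For an irrational rotation, unbounded orbits are rare,
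and the lower bound of \cite{AP} becomes an asymptotic formula. Let $\rho$ be the
density of the integers $x$ for which $\lfloor\lambda x\rfloor$ is even. It equals
$1/2$ unless $\lambda=b/q$ in lowest terms with $b$ even, in which case it is
$(q+1)/(2q)$.

\begin{thm}
\label{Irr}
If $\theta/\pi$ is irrational, then
$$
U(R)=o(R),\qquad N_s(R)=\bigl(\cos(\theta/2)+\rho\bigr)R+o(R).
$$
The integers $x$ for which the orbit of $(x,x)$ is periodic have density one. If
moreover $\lambda$ is rational, both terms $o(R)$ are $O(R/\sqrt{\log R})$.
\end{thm}

For a rational rotation, the number of periodic orbits has the largest possible order.

\begin{thm}
\label{Rat}
If $\theta/\pi$ is rational, then for some $p\ge1$ the fixed points of $F^p$ have
positive lower density in $\Z^2$. There is $c>0$ such that
$$
N(R)-N_s(R)\ge cR^2
$$
for large $R$, while $U(R)=O(R)$.
\end{thm}

A lower bound for asymmetric orbits was left open in \cite[Remark 1]{AP}. Theorem
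\ref{Rat} gives one for every rational rotation, and Corollary \ref{Generic} in
\S\ref{Gen} gives one for a residual set of $\lambda$. In \S\ref{Gen} we also extend
the three theorems to an arbitrary shift of the rounding interval, the generality
reached in \cite{AP}.

Note that Theorem \ref{Main} counts orbits and not initial points. It does not settle
Conjecture \ref{Conj}, and for irrational $\theta/\pi$ we do not prove that the
periodic points have positive density in $\Z^2$.

The idea of comparing the number of symmetric orbits with the number of ways to leave a
ball is taken from \cite{AP}. We bound the latter by the average size of the
accumulated error, and study this average on a compact group which generalizes the
embeddings of \cite{LHV,LV,BV}. Independence of the errors is known for generic
quantized linear maps \cite{Vlad} and in the setting of \cite{BV,VV}, but it is not
available for algebraic $\lambda$ in general. Our substitute is a weak mixing theorem
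for all irrational $\theta/\pi$ (Proposition \ref{Mix}). When $\lambda$ is a quadratic
integer, this concerns the hyperbolic sawtooth map, whose ergodic theory is known
\cite{Chernov,Vaienti,LW}. Our proof starts from Hopf's argument and from the tail
estimate of Sinai's method (see \cite{LW}), but it has to allow neutral directions.
For rational $\theta/\pi$, it is well known that a periodic cell in the torus gives
periodic lattice points of positive density \cite{LV}. The new point is that such a
cell always exists.

\section{Setting and strategy}
\label{Setting}

With \S\ref{Gen} in view, we fix $\eta\in\R$ and work from now on with
\begin{equation}
\label{Map}
F(x,y)=(y,-\lfloor x+\lambda y+\eta\rfloor).
\end{equation}
The introduction is the case $\eta=0$. We still have $\phi F\phi=F^{-1}$, and $\rho$
now denotes the density of the $x\in\Z$ with $\lfloor\lambda x+\eta\rfloor$ even.
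Constants may depend on $\lambda$ and $\eta$. For $z\in\Z^2$ write
$$
z_k=F^k(z)=(a_k,a_{k+1}),\qquad e_k=\langle\lambda a_k+\eta\rangle,\qquad
\eps_k=e_k-\tfrac12,
$$
where $\langle\cdot\rangle$ is the fractional part. Put $\zeta=e^{i\theta}$,
$\kappa=(\eta-\frac12)/(2+\lambda)$ and
$$
w(x,y)=\frac{(y+\kappa)-\bar\zeta(x+\kappa)}{\sin\theta},\qquad r(z)=|w(z)|.
$$
Since $(a_{k+1}+\kappa)+\lambda(a_k+\kappa)+(a_{k-1}+\kappa)=\eps_k$, we have
$w(z_k)=\zeta w(z_{k-1})+\eps_k/\sin\theta$, and hence
\begin{equation}
\label{Drift}
w(z_n)=\zeta^n\Bigl(w(z)+\frac{S_n}{\sin\theta}\Bigr),\qquad
S_n=\sum_{k=1}^n\zeta^{-k}\eps_k .
\end{equation}
Thus $r$ changes by at most $\Delta=1/(2\sin\theta)$ in one step. Also $r\circ\phi=r$,
and $r$ differs from $\sqrt{x^2+\lambda xy+y^2}/\sin\theta$ by a bounded amount. Our
statements are not affected by a bounded change of the radius, so in the proofs we take
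$B(R)=\{z\in\Z^2 : r(z)\le R\}$.

The plan is as follows. A ball contains a number of centres of symmetry proportional to
its radius (\S\ref{Symm}). An orbit which starts at one of them either closes up, or
crosses a wide annulus around the ball. The number of crossings is at most a constant
times $R$ times the mean of $|S_n|/n$, for any fixed $n$ (\S\ref{Cross}). For
irrational $\theta/\pi$ this mean tends to zero (\S\ref{Cancel}). For rational
$\theta/\pi$, apart from two angles treated by hand, it is small enough to force one
periodic orbit which avoids the discontinuities, and this orbit has many copies
(\S\ref{Cell}). We first set up the space on which means are computed.

\subsection{A compact model}

Let $\T=\R/\Z$, and let $G$ be the compact metrizable group of additive maps
$u:\Z[\lambda]\to\T$ with $u(1)=0$. Its character group is $\Z[\lambda]/\Z$. Define
$\iota:\Z\to G$ by $\iota(x)(\alpha)=\alpha x \bmod 1$. No nontrivial character
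vanishes on $\iota(\Z)$, so $\iota(\Z)$ is dense. If $\lambda$ is irrational, $\iota$
is injective. For $u\in G$ define $e(u)\in[0,1)$ and $m(u)\in G$ by
$$
e(u)=\langle u(\lambda)+\eta\rangle,\qquad
m(u)(\alpha)=u(\lambda\alpha)+\alpha\,(\eta-e(u)) \bmod 1 .
$$
Then $m(\iota(x))=\iota(\lfloor\lambda x+\eta\rfloor)$. If $t\in G$, and $h\in\R$
satisfies $h\equiv t(\lambda)\bmod1$ and $e(u)+h\in[0,1)$, then
\begin{equation}
\label{Pert}
m(u+t)(\alpha)=m(u)(\alpha)+t(\lambda\alpha)-\alpha h .
\end{equation}
On $X=G^2$, with Haar probability measure $\mu$, put
$$
\hF(u,v)=(v,-u-m(v)).
$$
This is a bijection preserving $\mu$, with $\phi\hF\phi=\hF^{-1}$ and
$\hF\iota=\iota F$, where $\iota$ acts on both coordinates. For $\omega\in X$ we write
$\hF^k\omega=(u_k,u_{k+1})$ and $e_k(\omega)=e(u_k)$. In this way $e_k$, $\eps_k$ and
$S_n$ extend from $\Z^2$ to $X$.

If $\lambda$ is rational, $e$ and $\hF$ are continuous. If $\lambda$ is irrational,
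each $e_k$ is uniformly distributed on $[0,1)$, and we put
$D_k=\{\omega : e_k(\omega)=0\}$. By induction, $D_1\cup\dots\cup D_n$ is a closed null
set outside which $e_1,\dots,e_n$ and $\hF,\dots,\hF^n$ are continuous. In both cases
$S_n$ is continuous almost everywhere.

\begin{lem}
\label{Weyl}
Let $\Omega\subset\C$ be bounded and Jordan measurable, and let $\Phi$ be a bounded
Borel function on $\Omega\times X$ which is continuous almost everywhere. Then
$$
\lim_{R\to\infty}\frac1{R^2}\sum_{w(z)\in R\Omega}\Phi\bigl(w(z)/R,\iota(z)\bigr)
=\sin\theta\int_\Omega\int_X\Phi .
$$
\end{lem}

\begin{proof}
The set $w(\Z^2)$ is a translate of a lattice of covolume $1/\sin\theta$. A nontrivial
character of $X$ gives a nontrivial character of $\Z^2$, whose sum over the $R$-th
dilate of a bounded Jordan measurable set is $o(R^2)$. Now apply Weyl's criterion.
\end{proof}

\subsection{Algebraic integers}
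\label{Lin}

Suppose that $\lambda$ is an algebraic integer of degree $d\ge2$, and let
$K=\Q(\lambda)$. Let $V$ be the space of $\Q$-linear maps $t:K\to\R$ with $t(1)=0$.
Reduction modulo $1$ presents $G$ as a torus of dimension $d-1$ covered by $V$. Hence
$X$ is a torus with covering map $\varpi:W=V^2\to X$. We write $\omega+\xi$ for
$\omega+\varpi(\xi)$. Define linear maps $M$ on $V$ and $L$ on $W$, and linear forms
$\ell_k$ on $W$, by
$$
(Mt)(\alpha)=t(\lambda\alpha)-\alpha\,t(\lambda),\qquad L(s,t)=(t,-s-Mt),
$$
$$
\ell_0(s,t)=s(\lambda),\qquad \ell_k=\ell_0\circ L^k .
$$
From (\ref{Pert}) we get by induction
\begin{equation}
\label{Affine}
\begin{gathered}
\text{if } e_k(\omega)+\ell_k(\xi)\in[0,1)\text{ for }1\le k\le n,\\
\text{then }\hF^k(\omega+\xi)=\hF^k\omega+L^k\xi\text{ for }1\le k\le n.
\end{gathered}
\end{equation}
In the same way, the condition for $-n<k\le0$ gives the conclusion for $-n\le k<0$.

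The definition of $m$ shows that
$\hF^{\pm1}(\varpi(\xi))\in\varpi(L^{\pm1}\xi)+\iota(\Z^2)$. So
$\hF^k(\varpi(\xi))-\varpi(L^k\xi)$ takes only countably many values. Therefore
$\varpi^{-1}(D_k)$ lies in a countable union of hyperplanes of the form
$\{\ell_k=c\}$.

For each embedding $\sigma:K\to\C$ other than the inclusion, let
$t_\sigma(\alpha)=\sigma(\alpha)-\alpha$. These $d-1$ vectors form a basis of
$V\otimes\C$, and $Mt_\sigma=\sigma(\lambda)t_\sigma$. As $\sigma(\lambda)\ne\pm2$, the
equation $\beta^2+\sigma(\lambda)\beta+1=0$ has two distinct roots. Hence $L$ has a
basis of eigenvectors $(t_\sigma,\beta t_\sigma)$, with eigenvalues $\beta$, and
\begin{equation}
\label{Eigen}
\ell_k(t_\sigma,\beta t_\sigma)=\beta^k(\sigma(\lambda)-\lambda)\ne0 .
\end{equation}

\section{Number of symmetric points}
\label{Symm}

The facts of this section are essentially those of \cite[\S3]{AP}; for the general
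theory see \cite{DeV}. We call $c\in\frac12\Z$ a \emph{centre} of $(a_n)$ if
$a_{2c-n}=a_n$ for all $n$. An orbit is symmetric exactly when it has a centre. The
number $n+\frac12$ is a centre if and only if $z_n\in\Fix(\phi)$, and $n$ is a centre
if and only if $z_n\in\Fix(F\phi)$. Here
$$
\Fix(\phi)=\{(x,x)\},\qquad
\Fix(F\phi)=\{(x,y) : 2y=-\lfloor\lambda x+\eta\rfloor\}.
$$
Let $\Sym$ be the union of these two sets, and put $\gamma=\cos(\theta/2)+\rho$.

\begin{lem}
\label{Two}
A symmetric orbit contains one point of $\Sym$ if it is unbounded, and two if it is
periodic and not a fixed point. There are finitely many fixed points. Moreover
$$
\#(\Sym\cap B(R))=2\gamma R+o(R),
$$
and the error is $O(1)$ if $\lambda$ is rational.
\end{lem}

\begin{proof}
If $c$ is a centre, then $c'\ne c$ is a centre exactly when $2|c'-c|$ is a period. So
an unbounded orbit has at most one centre. If the least period is $p\ge2$, the centres
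form the set $c+\frac p2\Z$, and they give the two distinct points
$z_{\lfloor c\rfloor}$ and $z_{\lfloor c+p/2\rfloor}$. A fixed point $(x,x)$ satisfies
$(2+\lambda)x+\eta\in[0,1)$, and the fixed points are the common points of $\Fix(\phi)$
and $\Fix(F\phi)$.

On $\Fix(\phi)$ we have $r=|x|/\cos(\theta/2)+O(1)$. On $\Fix(F\phi)$ we have
$y=x\cos\theta+O(1)$ and so $r=|x|+O(1)$. The latter set has one point with first
coordinate $x$ if $\lfloor\lambda x+\eta\rfloor$ is even, and none otherwise. For
rational $\lambda$ this condition is periodic in $x$.
\end{proof}

\section{Crossings of an annulus}
\label{Cross}

Let $A=B(R+H)\setminus B(R)$ with $R,H>0$. A \emph{crossing} of $A$ is a finite
sequence $(z_0,\dots,z_J)$ with $z_{k+1}=F(z_k)$, whose interior points
$z_1,\dots,z_{J-1}$ lie in $A$, and which has one end in $B(R)$ and the other outside
$B(R+H)$. It is \emph{outward} if $z_0\in B(R)$. Let $C(R,H)$ be the number of
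crossings. The map $(z_0,\dots,z_J)\mapsto(\phi z_J,\dots,\phi z_0)$ shows that exactly
half of them are outward.

An orbit which meets $B(R)$ and is not contained in $B(R+H)$ contains a crossing.
Together with Lemma \ref{Two} this gives
\begin{gather}
\label{UC}
U(R)\le C(R,H),\\
\label{Upper}
N_s(R)\le\tfrac12\#(\Sym\cap B(R))+O(1),\\
\label{Lower}
N_s(R+H)\ge\tfrac12\#(\Sym\cap B(R))-C(R,H).
\end{gather}

\begin{lem}
\label{Flux}
For every $n\ge1$,
$$
(nH-n^2\Delta)\,C(R,H)\le\sum_{z\in A}|r(F^nz)-r(z)|.
$$
\end{lem}

\begin{proof}
Extend a crossing $(z_0,\dots,z_J)$ to its orbit. By telescoping,
$$
\sum_{k=1}^{J-1}\bigl(r(z_{k+n})-r(z_k)\bigr)
=\sum_{k=0}^{n-1}\bigl(r(z_{J+k})-r(z_{1+k})\bigr).
$$
The $k$-th term on the right differs from $r(z_J)-r(z_0)$ by at most $(2k+1)\Delta$,
and $|r(z_J)-r(z_0)|>H$. So the sum has absolute value at least $nH-n^2\Delta$. An
interior point determines its crossing, so we may add these inequalities over all
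crossings.
\end{proof}

\begin{lem}
\label{Mean}
For every $\delta>0$ and $n\ge1$,
$$
\limsup_{R\to\infty}\frac{C(R,\delta R)}R\le(4+2\delta)\,\frac{\|S_n\|_{L^1(\mu)}}n .
$$
\end{lem}

\begin{proof}
Take $H=\delta R$. By (\ref{Drift}), uniformly for $z\in A$,
$$
r(F^nz)-r(z)=\frac1{\sin\theta}\,
\mathrm{Re}\Bigl(S_n(z)\,\frac{\overline{w(z)}}{|w(z)|}\Bigr)+O_n(1/R).
$$
The annulus $1<|w|\le1+\delta$ has area $\pi\delta(2+\delta)$, and the mean of $|\cos|$
is $2/\pi$. By Lemma \ref{Weyl}, the right side in Lemma \ref{Flux} is therefore
$\bigl(2\delta(2+\delta)\|S_n\|_{L^1}+o(1)\bigr)R^2$. Divide by $n\delta R-n^2\Delta$.
\end{proof}

For rational $\lambda$ we can let $n$ grow with $R$. The independence used below is the
mechanism behind \cite{BV,VV}.

\begin{lem}
\label{Rate}
Let $\lambda=b/q$ in lowest terms, with $q\ge2$. Put
$n=\lfloor\log R/(2\log q)\rfloor$ and $H=R/\sqrt n$. Then
$C(R,H)=O(R/\sqrt{\log R})$.
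\end{lem}

\begin{proof}
Keep $a_0$ fixed and change $a_1$ by $q^jc$, where $q\nmid c$. By induction, for
$1\le k\le j+1$ the term $a_k$ changes by $q^{j-k+1}c_k$ with
$c_k\equiv(-b)^{k-1}c \bmod q$. In particular $a_{j+1}\bmod q$ changes. Hence, when
$a_1$ runs through $q^n$ consecutive integers, $(a_1,\dots,a_n)\bmod q$ takes every
value once. As $\eps_k$ depends only on $a_k\bmod q$, the errors $\eps_1,\dots,\eps_n$
are independent and identically distributed on such a vertical block. The sums
$\sum_{k\le n}\zeta^{-k}$ are bounded, so the mean of $|S_n|^2$ on the block is $O(n)$.

Tile $\Z^2$ by vertical blocks. Since $q^n\le\sqrt R$, those which meet $A$ contain
$O(RH)$ points in all. By (\ref{Drift}), the right side in Lemma \ref{Flux} is
$O(RH\sqrt n)$, and the claim follows.
\end{proof}

\section{Cancellation of errors for irrational rotations}
\label{Cancel}

\begin{prop}
\label{Mix}
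If $\theta/\pi$ is irrational, then $(X,\mu,\hF)$ is weakly mixing, that is, every
eigenfunction in $L^2(\mu)$ is constant. In particular $\|S_n\|_{L^1}=o(n)$.
\end{prop}

The last assertion follows from the mean ergodic theorem: $S_n/n$ converges in $L^2$ to
a function $f$ with $f\circ\hF=\zeta f$, and $\zeta\ne1$.

To prove weak mixing, let $|\chi|=1$, let $\Phi$ be continuous on $X$ with
$|\Phi|\le1$, and let $f$ be the orthogonal projection of $\Phi$ on the space of
solutions of $f\circ\hF=\chi f$. Continuous functions are dense in $L^2$, so it is
enough to show that $f$ is constant. By the ergodic theorems of Birkhoff and von
Neumann,
$$
f=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\chi^{-k}\,\Phi\circ\hF^k
=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\chi^{k}\,\Phi\circ\hF^{-k}
$$
on a set $X_0$ of full measure. Thus $|f|\le1$ on $X_0$, and for $\omega,\omega'\in X_0$
\begin{equation}
\label{Hopf}
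f(\omega)=f(\omega')\quad\text{if }\ \hF^k\omega-\hF^k\omega'\to0\ \text{ as }
k\to+\infty\text{ or as }k\to-\infty .
\end{equation}
We shall show that $f(u,v)$ does not depend on $u$. This suffices, because then
$f(u,v)=\chi f(-v-m(u),u)$ does not depend on $v$ either. Identities involving $f$ are
meant almost everywhere.

\subsection{The case where $\lambda$ is not an algebraic integer}

If $\lambda$ is algebraic, let $P\in\Z[x]$ be its primitive minimal polynomial, of
degree $d$ and with leading coefficient $q\ge2$. If $\lambda$ is transcendental, put
$P=0$ and $q=2$. In both cases $\Z[\lambda]\cong\Z[x]/(P)$. Let $E$ act on sequences
$s\in\T^\Z$ by $(Es)_n=-s_{n-1}-s_{n+1}$. There is a sequence with
$$
s_n=0\quad(n\ge0),\qquad s_{-1}=-1/q,\qquad P(E)s=0 .
$$
Indeed, if $P\ne0$, the equation $(P(E)s)_n=0$ is automatic for $n\ge d-1$. For
$n=d-2,d-3,\dots$ it prescribes $qs_{n-d}$ in terms of later entries, and $\T$ is
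divisible.

For $n\ge0$ define $t_n\in G$ by $t_n(Q(\lambda))=(Q(E)s)_n$ for $Q\in\Z[x]$. Then
$t_n\to0$ and $t_0(\lambda)=1/q$. For $n\ge1$ we have $t_n(\lambda)=0$ and
$t_n(\lambda\alpha)=-t_{n-1}(\alpha)-t_{n+1}(\alpha)$. So (\ref{Pert}) with $h=0$ gives
$$
\hF^k\bigl(\omega+(t_0,t_1)\bigr)=\hF^k\omega+(t_k,t_{k+1})
\qquad(k\ge0,\ \omega\in X).
$$
By (\ref{Hopf}), $f$ is invariant under translation by $(t_0,t_1)$. Reversing time, it
is also invariant under translation by $(t_1,t_0)$. Since $f\circ\hF=\chi f$, it is
then invariant under
$$
(u,v)\mapsto\hF^{-1}\bigl(\hF(u,v)+(t_0,t_1)\bigr)-(t_1,t_0)
=\bigl(u+m(v)-m(v+t_0)-2t_1,\ v\bigr).
$$
Let $j(v)=1$ if $e(v)\ge1-1/q$, and $j(v)=0$ otherwise. By (\ref{Pert}) with
$h=1/q-j(v)$, this map is $(u,v)\mapsto(u+c-\iota(j(v)),v)$ with a constant $c\in G$.
Conjugate it by the translations by $k(t_1,t_0)$ and by $(k+1)(t_1,t_0)$, and compose
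the first conjugate with the inverse of the second. We find that, for each $k$,
$$
f\bigl(u+\iota\bigl(j(v+(k+1)t_0)-j(v+kt_0)\bigr),\ v\bigr)=f(u,v).
$$
As $e(v+kt_0)=\langle e(v)+k/q\rangle$, for each $v$ exactly one residue $k \bmod q$
has $j(v+kt_0)=1$. Since $q\ge2$, for each $v$ the difference above equals $1$ for some
$k\in\{0,\dots,q-1\}$. Thus $f(u+\iota(1),v)=f(u,v)$. Since $\iota(\Z)$ is dense in
$G$, the function $f$ does not depend on $u$.

\subsection{The case where $\lambda$ is an algebraic integer}

Now $\zeta$ is an algebraic integer and not a root of unity. By Kronecker's theorem,
$\lambda$ has a conjugate $\sigma(\lambda)\notin[-2,2]$, so $d\ge2$ and we may use
\S\ref{Lin}. The two eigenvalues $\beta,\beta^{-1}$ of $L$ belonging to this $\sigma$
are not on the unit circle. Let $W^s,W^u\subset W$ be the contracting and the expanding
subspace of $L$. Their sum may be smaller than $W$. By (\ref{Eigen}), each $\ell_k$ is
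nonzero on $W^s$ and on $W^u$. Also $\ell_k$ and $\ell_j$ are not proportional for
$k\ne j$, since otherwise $\beta^{k-j}=\beta^{j-k}$.

We write $\partial_\xi f$ for the derivative of $f$ in the direction $\xi\in W$, in the
sense of distributions, and use the following elementary fact.

\begin{lem}
\label{Null}
Let $g$ be a bounded measurable function on $W$ such that $\partial_\xi g$ is a locally
finite complex measure. Let $\Pi$ be either an affine subspace of codimension two, or a
hyperplane parallel to $\xi$. Then the restriction of $\partial_\xi g$ to $\Pi$ is zero.
\end{lem}

\begin{proof}
Take a smooth function $b$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on
$[1,\infty)$, and put $b_\delta(x)=b(\mathrm{dist}(x,\Pi)/\delta)$. For a test function
$\psi$,
$$
\int_\Pi\psi\,d(\partial_\xi g)
=\lim_{\delta\to0}\int\psi b_\delta\,d(\partial_\xi g)
=-\lim_{\delta\to0}\int g\,(b_\delta\,\partial_\xi\psi+\psi\,\partial_\xi b_\delta).
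$$
The first term contributes $O(\delta)$. The second contributes
$O(\delta^2\cdot\delta^{-1})$ in codimension two, and vanishes identically for a
hyperplane parallel to $\xi$.
\end{proof}

\emph{Step 1. For $\xi\in W^s$ the derivative $\partial_\xi f$ is a finite measure
concentrated on $\bigcup_{k\ge1}D_k$. For $\xi\in W^u$ the same holds with
$\bigcup_{k\le0}D_k$.}

Let $\xi\in W^s$ and $h>0$. The set
$A_k(h)=\{\omega : e_k(\omega)+h\ell_k(\xi)\notin[0,1)\}$ has measure at most
$h|\ell_k(\xi)|$, and these bounds decay exponentially as $k\to+\infty$. By
(\ref{Affine}) and (\ref{Hopf}), $f(\omega+h\xi)=f(\omega)$ for almost every $\omega$
outside $\bigcup_{k\ge1}A_k(h)$. Let $n\ge0$, and let $\psi$ be a smooth function on
$X$ whose support misses the closed set $D_1\cup\dots\cup D_n$. On this support
$e_1,\dots,e_n$ are continuous with values in $(0,1)$, so for small $h$ it misses
$A_1(h),\dots,A_n(h)$. Therefore
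$$
\Bigl|\int f\,\partial_\xi\psi\,d\mu\Bigr|
=\lim_{h\to0}\Bigl|\int\frac{f(\omega+h\xi)-f(\omega)}h\,\psi(\omega)\,d\mu\Bigr|
\le2\sup|\psi|\sum_{k>n}|\ell_k(\xi)| .
$$
The case $n=0$ shows that $\partial_\xi f$ is a finite measure, and letting
$n\to\infty$ shows where it is concentrated. For $\xi\in W^u$ use negative times.

\emph{Step 2. We have $\partial_\xi f=0$ for $\xi\in W^s+W^u$.}

Lift $f$ to $W$. Let $\xi\in W^s$ and $\Pi=\{\ell_k=c\}$ with $k\ge1$. Choose
$\xi'\in W^u$ with $\ell_k(\xi')=\ell_k(\xi)$. As $\xi-\xi'$ is parallel to $\Pi$,
Lemma \ref{Null} shows that $\partial_\xi f$ and $\partial_{\xi'}f$ have the same
restriction to $\Pi$. But $\partial_{\xi'}f$ is concentrated on countably many
hyperplanes $\{\ell_j=c'\}$ with $j\le0$, each of which meets $\Pi$ in codimension two.
By Lemma \ref{Null} again, this restriction is zero. Since $\partial_\xi f$ is
concentrated on countably many hyperplanes such as $\Pi$, it vanishes. The case
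$\xi\in W^u$ is symmetric.

\emph{Step 3. The space $W_0=\{\xi : \partial_\xi f=0\}$ is rational and
$L$-invariant.}

It is the Lie algebra of the closed subgroup of translations of $X$ which preserve $f$,
so it is spanned by vectors of the lattice $\ker\varpi$. Let $\xi\in W_0$. On
$X\setminus D_0$ the map $\hF^{-1}$ is locally affine with derivative $L^{-1}$, and
$f=\chi f\circ\hF^{-1}$. Hence $\partial_{L\xi}f=0$ on $X\setminus D_0$. Choose
$\xi'\in W^s$ with $\ell_0(\xi')=\ell_0(L\xi)$ and put $\xi''=L\xi-\xi'$. By Step 2,
$\partial_{\xi''}f=0$ on $X\setminus D_0$. This open set has full measure and is
invariant under the flow in the direction $\xi''$, which preserves $e_0$. So $f$ is
invariant under this flow. Thus $\xi''\in W_0$, and $L\xi\in W_0$.

\emph{Step 4. The space $V_0=\{t\in V : (t,0)\in W_0\}$ equals $V$.}

It is rational, and it is $M$-invariant because $(L+L^{-1})(t,0)=(-Mt,0)$. It is not
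zero: by Step 2, $W_0\otimes\C$ contains $(t_\sigma,\beta t_\sigma)$ and
$(t_\sigma,\beta^{-1}t_\sigma)$, and hence $(t_\sigma,0)$. The $\Q$-valued members of
$V_0$ span $V_0$. Let $Y\subset K$ be their common kernel, so that $1\in Y\ne K$.
Suppose $V_0\ne V$. Then $Y$ contains an irrational number. For a $\Q$-valued
$t\in V_0$, the map $Mt$ vanishes on $Y$, that is,
$$
t(\lambda y)=y\,t(\lambda)\qquad(y\in Y).
$$
Taking $y$ irrational gives $t(\lambda)=0$, and then $t(\lambda y)=0$ for all $y\in Y$.
Hence $\lambda Y\subset Y$, which forces $Y=K$, a contradiction.

By Step 4, $f$ does not depend on $u$. This proves Proposition \ref{Mix}. \qed

\section{Periodic cells for rational rotations}
\label{Cell}

In this section $\theta/\pi$ is rational and $\lambda\ne0,\pm1$. Then $\lambda$ is an
algebraic integer of degree $d\ge2$. If $\nu$ is the order of $\zeta$, the eigenvalues
of $L$ are conjugates of $\zeta$, so $L^\nu$ is the identity. Call $\omega\in X$
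\emph{regular} if $e_k(\omega)\ne0$ for all $k$.

\begin{lem}
\label{Open}
If $\hF$ has a regular periodic point, then there are $p\ge1$ and a set of positive
lower density in $\Z^2$ whose points are fixed by $F^p$ and satisfy $e_k\ne0$ for all
$k$.
\end{lem}

\begin{proof}
Let $\omega$ be the point, and let $p$ be a common multiple of its period and of $\nu$.
For $\xi$ in a small ball about $0$ we have $e_k(\omega)+\ell_k(\xi)\in(0,1)$ for all
$k$. By (\ref{Affine}), $\omega+\xi$ is regular and fixed by $\hF^p$. By Lemma
\ref{Weyl}, the $z\in\Z^2$ with $\iota(z)$ of this form have positive density. They are
fixed by $F^p$, since $\iota$ is injective.
\end{proof}

If $\eta=0$, the obvious periodic point $0$ is not regular, and neither is any lattice
orbit in which some $a_k$ vanishes. We shall find a regular one by counting. For this
we need a short stretch of independent errors.

\begin{lem}
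\label{Indep}
The functions $e_1,\dots,e_{2d-2}$ are independent on $(X,\mu)$. Hence
$\|S_n\|_{L^1}\le\sqrt{n/12}$ for $n\le2d-2$.
\end{lem}

\begin{proof}
The coordinates $u_0(\lambda^j),u_1(\lambda^j)$ with $1\le j\le d-1$ are independent
and uniform on $\T$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by those with
$j\le k$. From
$$
u_{n+1}(\lambda^j)=-u_{n-1}(\lambda^j)-u_n(\lambda^{j+1})-\lambda^j(\eta-e_n)
$$
we see by induction on $n$ that $u_n(\lambda^j)-(-1)^{n-1}u_1(\lambda^{n+j-1})$ is
$\mathcal F_{n+j-2}$-measurable, for $n,j\ge1$ with $n+j\le d$. By reversibility, so is
$u_{1-n}(\lambda^j)-(-1)^{n-1}u_0(\lambda^{n+j-1})$. Take $j=1$. For $1\le n\le d-1$
the pair $(e_{1-n},e_n)$ is then $\mathcal F_n$-measurable, and conditionally on
$\mathcal F_{n-1}$ it is uniform on $[0,1)^2$. Thus $e_{2-d},\dots,e_{d-1}$ are
independent, and we may shift the indices because $\mu$ is invariant. Finally, each
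$\eps_k$ has mean $0$ and variance $1/12$.
\end{proof}

\begin{lem}
\label{Count}
Put $g(\theta)=1+2\cos(\theta/2)-2\sin\theta$. If $g(\theta)>1/\sqrt{6d-6}$, then $\hF$
has a regular periodic point.
\end{lem}

\begin{proof}
As $\lambda$ is irrational, we have $\rho=1/2$, and the set
$Z=\{(x,y)\in\Z^2 : \lambda x+\eta\in\Z\}$ is empty or a single vertical line. It has
at most $2R\sin\theta+O(1)$ points in $B(R)$, and at most two points in $\Sym$.

For $z\in\Sym\cap B(R)$, let $J\in\{1,2,\dots,\infty\}$ be the time of the first return
of $z$ to $\Sym$, and call $\{z_k : 0\le k<J\}$ the \emph{arc} of $z$. Different points
have disjoint arcs. By Lemma \ref{Two} there are $(1+2\cos(\theta/2))R+o(R)$ arcs. Fix
$\delta>0$ and $n=2d-2$, and discard arcs of three kinds.

First discard those which are not contained in $B((1+\delta)R)$. Each contains an
outward crossing, so by Lemmas \ref{Mean} and \ref{Indep} their number is at most
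$(2+\delta)R/\sqrt{12n}+o(R)$. The other arcs are finite, because a bounded forward
orbit is periodic. Among them, discard those which meet $Z$; there are at most
$2(1+\delta)R\sin\theta+O(1)$. Lastly discard the at most two arcs with $z_J\in Z$.

Since $2/\sqrt{12n}=1/\sqrt{6d-6}$, some arc remains if $\delta$ is small and $R$ is
large. Its sequence $(a_k)$ has a centre in $[0,\frac12]$ and another in
$[J,J+\frac12]$. So it is periodic, and each of its terms is one of $a_0,\dots,a_J$.
None of $z_0,\dots,z_J$ lies in $Z$, and therefore $\iota(z)$ is regular.
\end{proof}

\begin{prop}
\label{Regular}
The map $\hF$ has a regular periodic point if $\theta\ne3\pi/5,3\pi/4$, and also for
these two angles if $\eta=0$.
\end{prop}

\begin{proof}
We have $g'(\theta)=4s^2-s-2$ with $s=\sin(\theta/2)$. So $g$ decreases up to the angle
$\theta_0=0.638\ldots\pi$ at which $s=(1+\sqrt{33})/8$, and increases after it. Its
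minimum is $g(\theta_0)=0.261\ldots$, which exceeds $1/\sqrt{18}=0.235\ldots$\,. Thus
Lemma \ref{Count} applies whenever $d\ge4$.

If $d=3$, then $\nu\in\{7,9,14,18\}$. The possible angles nearest to $\theta_0$ on
either side are $4\pi/7$ and $5\pi/7$. The values $g(4\pi/7)=0.297\ldots$ and
$g(5\pi/7)=0.304\ldots$ both exceed $1/\sqrt{12}=0.288\ldots$\,.

If $d=2$, then $\nu\in\{5,8,10,12\}$. Apart from $3\pi/5$ and $3\pi/4$, the possible
angles satisfy $\theta\le2\pi/5$ or $\theta\ge4\pi/5$. The values
$g(2\pi/5)=0.715\ldots$ and $g(4\pi/5)=0.442\ldots$ both exceed
$1/\sqrt6=0.408\ldots$\,.

For the two remaining angles, let $\lambda'$ be the conjugate of $\lambda$, and
identify $G$ with $\T$ by $u\mapsto u(\lambda)$. If $y=e(u)-\eta$, then
$m(u)(\lambda)\equiv(\lambda+\lambda')y-\lambda y=\lambda'y$. Hence, as in
\cite{ABPS08}, the regular periodic orbits of $\hF$ correspond to the periodic real
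sequences with
\begin{equation}
\label{Saw}
y_{k-1}+\lambda'y_k+y_{k+1}\in\Z,\qquad -\eta<y_k<1-\eta .
\end{equation}
Let $\tau=(1+\sqrt5)/2$. For $\theta=3\pi/4$ we have $\lambda'=-\sqrt2$, and for
$\theta=3\pi/5$ we have $\lambda'=-\tau$. The cycles
$$
\bigl(1-1/\sqrt2,\ 1/\sqrt2,\ 1/\sqrt2\bigr)\qquad\text{and}\qquad
(\tau^{-1},\tau,2,\tau)/\sqrt5
$$
solve (\ref{Saw}) with $\eta=0$ in the respective cases.
\end{proof}

\section{Proof of Theorems \ref{Main}, \ref{Irr} and \ref{Rat}}
\label{Proofs}

Let $\theta/\pi$ be irrational. By Proposition \ref{Mix} we may let $n\to\infty$ in
Lemma \ref{Mean}, and we get $C(R,\delta R)=o(R)$ for every $\delta>0$. Then
$U(R)=o(R)$ by (\ref{UC}). Lemma \ref{Two}, (\ref{Upper}) and (\ref{Lower}) give
$$
\frac\gamma{1+\delta}\le\liminf_{R\to\infty}\frac{N_s(R)}R
\le\limsup_{R\to\infty}\frac{N_s(R)}R\le\gamma ,
$$
and we let $\delta\to0$. An unbounded orbit contains at most one point $(x,x)$, so at
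most $U(R)=o(R)$ of these points in $B(R)$ fail to be periodic. If $\lambda$ is
rational, it is not an integer, and we use (\ref{UC}), (\ref{Upper}) and (\ref{Lower})
with the $H$ of Lemma \ref{Rate}. Both $H$ and $C(R,H)$ are $O(R/\sqrt{\log R})$. This
proves Theorem \ref{Irr}.

Let $\theta/\pi$ be rational. If $\lambda=0,\pm1$, then $F$ is affine and conjugate to
the rotation by $\theta$, so a power $F^p$ is the identity. Otherwise Proposition
\ref{Regular} and Lemma \ref{Open} give a $p$ such that the fixed points of $F^p$ have
positive lower density. A fixed point of $F^p$ in $B(R-p\Delta)$ has an orbit of at
most $p$ points, contained in $B(R)$. So $N(R)\ge c'R^2$ for some $c'>0$ and large $R$,
whereas $N_s(R)=O(R)$ by (\ref{Upper}). Lemma \ref{Mean} with $n=1$ and (\ref{UC}) give
$U(R)=O(R)$. This proves Theorem \ref{Rat}.

In the first case $U(R)=o(R)$ and $N(R)\ge(\gamma-o(1))R$. In the second case
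$U(R)=O(R)$ and $N(R)\ge cR^2$. Theorem \ref{Main} follows. \qed

\section{Generalization}
\label{Gen}

The map (\ref{Map}) describes the integer sequences with
$$
-\eta\le a_{n+2}+\lambda a_{n+1}+a_n<1-\eta ,
$$
for which infinitely many periodic orbits were found in \cite[Theorem 2]{AP}. The value
$\eta=1/2$ is rounding to the nearest integer.

\begin{thm}
\label{Main2}
Theorems \ref{Main}, \ref{Irr} and \ref{Rat} hold for the map (\ref{Map}), for every
$\lambda\in(-2,2)$ and $\eta\in\R$, with $\rho$ the density of the integers $x$ for
which $\lfloor\lambda x+\eta\rfloor$ is even.
\end{thm}

\begin{proof}
We assumed $\eta=0$ only for the two exceptional angles of Proposition \ref{Regular}.
So it remains to solve (\ref{Saw}) for $\lambda'=-\sqrt2$ and $\lambda'=-\tau$, with
any $\eta$. Put $c=\frac12-\eta$, so that the inequality reads $|y_k-c|<\frac12$. The
solutions of the recurrence are preserved by $y\mapsto-y$ and by
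$y\mapsto y+1/(2+\lambda')$. We may therefore assume $0\le c\le1/(4+2\lambda')$. This
bound is less than $0.86$ for $\lambda'=-\sqrt2$ and less than $1.31$ for
$\lambda'=-\tau$. The following cycles satisfy the recurrence and cover both ranges.
$$
\begin{array}{c|c|c}
\lambda'&\text{cycle}&\text{valid for $c$ in}\\ \hline
-\sqrt2&(0)&[0,\,0.49]\\
&(1-1/\sqrt2,\ 1/\sqrt2,\ 1/\sqrt2)&[0.21,\,0.79]\\
&(1/\sqrt2,\ 1)&[0.51,\,1.20]\\ \hline
-\tau&(0)&[0,\,0.49]\\
&(\tau^{-1},\tau,2,\tau)/\sqrt5&[0.40,\,0.77]\\
&(\tau^{-1},1,1)&[0.51,\,1.11]\\
&(\tau^2,2\tau)/\sqrt5&[0.95,\,1.67]
\end{array}
$$
\end{proof}

The orbits found in \S\ref{Cell} survive a small change of $\lambda$. This carries part
of Theorem \ref{Rat} over to irrational rotations.

\begin{cor}
\label{Generic}
Fix $\eta\in\R$ and a positive function $\psi$ with $\psi(R)\to0$ as $R\to\infty$. For
all $\lambda$ in a dense $G_\delta$ subset of $(-2,2)$, there are arbitrarily large $R$
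with
$$
N(R)-N_s(R)\ge\psi(R)R^2 .
$$
In particular, for a residual set of $\lambda$ there are infinitely many asymmetric
periodic orbits.
\end{cor}

\begin{proof}
Let $O_j$ be the interior of the set of $\lambda$ for which the inequality holds for
some $R\ge j$. Let $\lambda_0\ne0,\pm1$ belong to a rational rotation. By Lemma
\ref{Open} and the argument of \S\ref{Proofs}, for large $R$ the ball $B(R-1)$ contains
at least $\psi(R)R^2$ asymmetric periodic orbits along which
$\lambda_0a_k+\eta\notin\Z$ for all $k$. Fix such an $R\ge j$. For $\lambda$ near
$\lambda_0$ these finitely many cycles are still orbits, and they lie in $B(R)$. Thus
$\lambda_0\in O_j$. These $\lambda_0$ are dense in $(-2,2)$, and Baire's theorem
applies to $\bigcap_jO_j$.
\end{proof}

\begin{remark}
A residual set contains parameters with $\theta/\pi$ irrational. Taking
$\psi(R)=R^{-1/2}$, we see that the asymptotic formula of Theorem \ref{Irr} would be
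false for some of them if $N_s(R)$ were replaced by $N(R)$.
\end{remark}

\end{document}
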